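\documentclass[letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb K}
\newcommand{\VV}{\mathbb V}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\length}{length}

\title{Noetherian operators and general slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Chen, H\"ark\"onen, Krone and Leykin states that Noetherian operators for a primary ideal, specialized at a general point, span the local dual space of a slice through that point.
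We give a short proof by linear algebra and interpolation.
It uses no multiplicity theory, no Bertini theorem and no duality theorem, and it does not require the set of operators to be minimal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Membership in a prime ideal of a polynomial ring is a vanishing condition on a variety.
Membership in a primary ideal is a condition of the same kind, provided that one also tests suitable derivatives.
This makes nonreduced structures accessible to numerical methods, which know a variety only through sample points.

\begin{definition}\label{def:NO}
Let $I$ be an ideal in a polynomial ring $R$.
A collection $N$ of differential operators with coefficients in $R$ is a \emph{set of Noetherian operators} for $I$ if
\[
I=\{f\in R \mid D\bullet f\in\sqrt I \text{ for every } D\in N\}.
\]
\end{definition}

Descriptions of this type originate with Macaulay \cite{Mac} and Gr\"obner \cite{Gro}, and Palamodov \cite{Pal} obtained them for all primary ideals over $\mathbb C$.
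Algebraic treatments include \cite{Bru}, \cite{Obe}, \cite{Cid} and \cite{CHS}; for ideals with embedded primes see \cite{CS} and \cite{CHL}.

Chen, H\"ark\"onen, Krone and Leykin \cite{CHKL} showed how to compute Noetherian operators numerically.
Their method, implemented in \cite{CCHKL}, rests on a specialization theorem \cite[Theorem 4.1]{CHKL}.
Split the variables into independent variables $\bt$ and dependent variables $\bx$ for a primary ideal $I$, and take a minimal set of Noetherian operators $N_1,\dots,N_m$ that differentiate only in $\bx$.
If $p=(\bt_0,\bx_0)\in\VV(I)$ and $\bt_0$ is general, then evaluating the coefficients of the $N_i$ at $p$ gives a spanning set for the local dual space of $I+(\bt-\bt_0)$ at $p$.

The only earlier proof we know is the one in \cite{CHKL}, which is a dimension count.
It needs the facts that the specialized operators are independent and that $m$ is the multiplicity of $I$.
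It then shows that the dual space has dimension $m$, using Macaulay duality in the form of \cite{MMM}, Bertini's theorem, regular sequences and Hilbert--Samuel multiplicities.

\medskip

Our contribution is a proof of this theorem (Theorem~\ref{thm:main}) that counts nothing.
By definition, the operators give an injective $\KK[\bt]$-linear map $R/I\to(R/\sqrt I)^m$.
This map stays injective when $\bt$ is given a general value, so the same operators describe the whole slice $I+(\bt-\bt_0)$.
Interpolation then isolates the point $p$ from the other points of the slice.
Beyond basic module theory, the only inputs are the Chinese remainder theorem and the separability of irreducible polynomials in characteristic $0$.
Minimality plays no role, and the fact that a minimal set has cardinality equal to the multiplicity becomes a corollary.

The tools are classical: Hermite interpolation, a special case of Seidenberg's lemma \cite{Sei}, and the elementary case of generic freeness.
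Each is proved below in a few lines.
The closest precedent we know for the injectivity step is analytic.
Andersson and L\"ark\"ang \cite[Section 4]{AL} describe a nonreduced space, near a Cohen--Macaulay point with smooth reduction, by an injective holomorphic matrix, and they use its pointwise injectivity.
Noetherian operators are also used to compare a ring with its reduction by Cid-Ruiz and Jeffries \cite{CJ}.

\medskip

Section~\ref{sec:prelim} fixes notation and records two facts about finite sets of points.
Section~\ref{sec:slicing} proves the specialization theorem and then treats minimal sets.
Section~\ref{sec:nonrational}, which is not needed for that proof, recovers the theorem behind the symbolic algorithm of \cite{CHKL} by similar means.

\section{Preliminaries}\label{sec:prelim}

Throughout, the field $\KK$ has characteristic $0$, and $R=\KK[\bz]=\KK[z_1,\dots,z_n]$.
We write $\VV(J)\subseteq\KK^n$ for the zero set of an ideal $J$, and $\mm_p$ for the maximal ideal of a point $p\in\KK^n$.

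\subsection{Dual spaces}

An element of the Weyl algebra $W_R$ is a finite sum $D=\sum_\alpha a_\alpha\partial^\alpha$ with $a_\alpha\in R$, and $D\bullet f$ denotes its action on $f\in R$.
Its \emph{specialization} at $p\in\KK^n$ is the operator with constant coefficients
\[
D(p):=\sum_\alpha a_\alpha(p)\,\partial^\alpha\in\KK[\partial].
\]
Thus $(D\bullet f)(p)=(D(p)\bullet f)(p)$.
The \emph{local dual space} of an ideal $J$ at $p$, denoted $D_{\mm_p}[J]$ in \cite{CHKL}, is
\[
D_p[J]:=\{D\in\KK[\partial] \mid (D\bullet f)(p)=0 \text{ for all } f\in J\}.
\]

\subsection{Finite sets of points}

\begin{lemma}[Hermite interpolation]\label{lem:hermite}
Let $F\subseteq\KK^n$ be finite, let $r\ge0$, and for each $q\in F$ let $\lambda_q$ be a linear form on $\KK[\partial]$.
There is $f\in R$ such that $(D\bullet f)(q)=\lambda_q(D(q))$ for all $q\in F$ and all $D\in W_R$ of order at most $r$.
\end{lemma}

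\begin{proof}
By the Chinese remainder theorem, choose $f$ with
\[
f\equiv\sum_{|\alpha|\le r}\lambda_q(\partial^\alpha)\frac{(\bz-q)^\alpha}{\alpha!}\pmod{\mm_q^{r+1}}\qquad\text{for all } q\in F.
\]
Then $(\partial^\alpha\bullet f)(q)=\lambda_q(\partial^\alpha)$ for $|\alpha|\le r$, and the claim follows by linearity.
\end{proof}

\begin{lemma}[cf.\ \cite{Sei}]\label{lem:grid}
Suppose that, for each $j$, the ideal $J\subseteq R$ contains $\prod_{a\in Z_j}(z_j-a)$ for some finite set $Z_j\subseteq\KK$.
Then $\VV(J)$ is finite, and $J$ consists of all polynomials vanishing on it.
\end{lemma}

\begin{proof}
The quotient of $R$ by these $n$ polynomials is $\bigotimes_j\KK^{Z_j}$, the ring of all functions on the finite set $Z_1\times\dots\times Z_n\supseteq\VV(J)$.
An ideal of this ring contains the indicator function of every point outside its zero set, so it contains all functions vanishing on its zero set.
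\end{proof}

\section{An approach via slicing}\label{sec:slicing}

\subsection{Zero-dimensional ideals}

If an ideal is defined by differential conditions at finitely many points, then its local dual spaces can be read off one point at a time.

\begin{proposition}\label{prop:points}
Let $J\subseteq R$ be an ideal, $F\subseteq\KK^n$ a finite set, and $N_1,\dots,N_m\in W_R$.
Suppose that for all $f\in R$,
\begin{equation}\label{eq:test}
f\in J\iff (N_i\bullet f)(q)=0\text{ for all } i \text{ and all } q\in F.
\end{equation}
Then $D_p[J]=\spn_\KK\{N_1(p),\dots,N_m(p)\}$ for every $p\in F$.
\end{proposition}

\begin{proof}
Each $N_i(p)$ lies in $D_p[J]$ by \eqref{eq:test}.
Suppose that $D\in\KK[\partial]$ is outside their span.
Choose a linear form $\lambda_p$ that kills every $N_i(p)$ and has $\lambda_p(D)=1$, and put $\lambda_q=0$ for the other $q\in F$.
For large $r$, Lemma~\ref{lem:hermite} gives $f$ such that every $N_i\bullet f$ vanishes on $F$, while $(D\bullet f)(p)=1$.
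Then $f\in J$ by \eqref{eq:test}, so $D\notin D_p[J]$.
\end{proof}

\subsection{Primary ideals of any dimension}

For the rest of this section $\KK$ is algebraically closed, and $I\subseteq R$ is a primary ideal of dimension $d$ with radical $P$.
Write $R=\KK[\bt,\bx]$, where the \emph{independent variables} $\bt=(t_1,\dots,t_d)$ form a transcendence basis over $\KK$ of the fraction field $\kappa(P)$ of $R/P$.
Put $A:=\KK[\bt]$.
As in \cite[Section 4]{CHKL}, we consider operators of the form
\begin{equation}\label{eq:form}
N_i=\sum_\alpha a_{i,\alpha}(\bt,\bx)\,\partial_{\bx}^\alpha,\qquad a_{i,\alpha}\in R.
\end{equation}

\begin{theorem}[{cf.\ \cite[Theorem 4.1]{CHKL}}]\label{thm:main}
Let $\{N_1,\dots,N_m\}$ be a set of Noetherian operators for $I$ of the form \eqref{eq:form}, not necessarily minimal.
There is a nonzero $h\in\KK[\bt]$ such that
\[
\spn_\KK\{N_1(p),\dots,N_m(p)\}=D_p[I+(\bt-\bt_0)]
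\]
for every $p=(\bt_0,\bx_0)\in\VV(I)$ with $h(\bt_0)\ne0$.
\end{theorem}

\begin{proof}
The $N_i$ are $A$-linear, since they do not involve $\partial_{\bt}$.
Definition~\ref{def:NO} says that the map $\nu\colon f\mapsto(N_1\bullet f,\dots,N_m\bullet f)$ from $R/I$ to $(R/P)^m$ is well defined and injective.
Let $C$ be its cokernel, so that we have an exact sequence of $A$-modules
\begin{equation}\label{eq:ses}
0\longrightarrow R/I\xrightarrow{\ \nu\ }(R/P)^m\longrightarrow C\longrightarrow0.
\end{equation}

We first choose $h$.
Let $g_j\in P\cap A[x_j]$ be the minimal polynomial of $x_j\in\kappa(P)$ over $\KK(\bt)$, with denominators cleared.
Let $h_0\in A$ be the product of the leading coefficients and the discriminants of the $g_j$; it is nonzero because the characteristic is $0$.
Division by the $g_j$ shows that $(R/P)_{h_0}$, and hence $C_{h_0}$, is a finitely generated $A_{h_0}$-module.
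From a finite generating set of $C_{h_0}$ pick a maximal linearly independent subset.
Each remaining generator is multiplied into the span of this subset by some nonzero element of $A$.
Let $h$ be the product of $h_0$ and these elements.
Then $C_h$ is a free $A_h$-module.

Now let $h(\bt_0)\neq0$.
Since $C_h$ is free, \eqref{eq:ses} splits after inverting $h$, so it stays exact after tensoring with $A_h/(\bt-\bt_0)=A/(\bt-\bt_0)$.
That is,
\[
f\in I+(\bt-\bt_0)\iff N_i\bullet f\in P+(\bt-\bt_0)\text{ for all } i.
\]
The ideal $P+(\bt-\bt_0)$ contains the entries of $\bt-\bt_0$ and the nonzero polynomials $g_j(\bt_0,x_j)$, which have simple roots.
By Lemma~\ref{lem:grid}, it consists of all polynomials vanishing on the finite set $F:=\VV(P+(\bt-\bt_0))$, which contains $p$.
Hence \eqref{eq:test} holds for $J=I+(\bt-\bt_0)$, and Proposition~\ref{prop:points} finishes the proof.
\end{proof}

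\begin{example}
For $I=(x^2-ty,\,y^2)\subseteq\KK[t,x,y]$, clearing denominators in \cite[Example 4.2]{CHKL} gives the Noetherian operators
\[
1,\qquad \partial_x,\qquad t\partial_x^2+2\partial_y,\qquad t\partial_x^3+6\partial_x\partial_y.
\]
Here $R/P=A$, and $\nu$ sends $1,x,y,xy$ to $e_1,e_2,2e_3,6e_4\in A^4$.
Thus $C=0$, and since $g_1=x$ and $g_2=y$ we may take $h=1$.
The theorem therefore applies at every point of $\VV(I)$.
At the origin it gives the dual space $\spn_\KK\{1,\partial_x,\partial_y,\partial_x\partial_y\}$ of $(t,x^2,y^2)$.
\end{example}

\begin{example}
In general, both the discriminants and the freeness of $C$ matter.
For $I=(x^2-t)$ with the single operator $1$ we have $C=0$, but the discriminant vanishes at $t=0$, where the slice has dual space $\spn_\KK\{1,\partial_x\}$.
For $I=(x,y)^2+(t_1x-t_2y)$ with the operators $1$ and $t_2\partial_x+t_1\partial_y$ we have $h_0=1$, but $C\cong A/(t_1,t_2)$.
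The slice at $\bt_0=0$ has dual space $\spn_\KK\{1,\partial_x,\partial_y\}$, which two operators cannot span.
\end{example}

\subsection{Minimal sets of Noetherian operators}

Call a set of Noetherian operators for $I$ \emph{minimal} if no proper subset of it is one.
The two facts about minimal sets that enter the proof in \cite{CHKL} were not needed above.
We derive them for completeness.

\begin{corollary}\label{cor:minimal}
If the set in Theorem~\ref{thm:main} is minimal, then for general $\bt_0$ the operators $N_1(p),\dots,N_m(p)$ form a basis of $D_p[I+(\bt-\bt_0)]$.
Moreover, $m$ equals the multiplicity $\length(R_P/IR_P)$.
\end{corollary}

\begin{proof}
Suppose that $\sum_i b_iN_i$ has all its coefficients in $P$, where $b_i\in R$ and, say, $b_1\notin P$.
Then the conditions $N_i\bullet f\in P$ for $i>1$ imply $N_1\bullet f\in P$, contrary to minimality.
So the matrix $(a_{i,\alpha})$ has rank $m$ over $\kappa(P)$, and it has an $m\times m$ minor $\delta\notin P$.
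The minimal polynomial of $\delta\in\kappa(P)$ over $\KK(\bt)$ has nonzero constant term.
Clearing denominators yields a nonzero $u\in A\cap(P+(\delta))$.
If $(uh)(\bt_0)\ne0$, then $\delta$ vanishes nowhere on $F$, so $N_1(q),\dots,N_m(q)$ are independent for every $q\in F$.
This proves the first claim.

Fix such a $\bt_0$.
By Lemma~\ref{lem:hermite}, the values $(N_i\bullet f)(q)$ for $q\in F$ can be prescribed arbitrarily, so $\nu$ is surjective modulo $(\bt-\bt_0)$.
The free module $C_h$ is therefore zero.
Tensoring \eqref{eq:ses} with $\KK(\bt)$ gives a $\KK(\bt)$-linear isomorphism $S/IS\cong(S/PS)^m$, where $S=\KK(\bt)[\bx]$.
The domain $S/PS$ is finite over $\KK(\bt)$, so it is the field $\kappa(P)$.
Hence $S/IS$ is local and equals $R_P/IR_P$.
Its dimension over $\KK(\bt)$ is its length times $[\kappa(P):\KK(\bt)]$, so its length is $m$.
\end{proof}

\section{Nonrational points}\label{sec:nonrational}

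Extension of the ground field, like general specialization, preserves injectivity.
We close by using this to reprove \cite[Theorem 3.10]{CHKL}, which is deduced there from the correspondence in \cite[Proposition 2.7]{MMM}.

Let $\KK$ again be any field of characteristic $0$, let $P\subseteq R=\KK[\bz]$ be a maximal ideal, and let $I$ be $P$-primary.
Put $L:=R/P$, a finite extension of $\KK$.
Let $p\in L^n$ be the image of $\bz$, so that $f(p)$ is the class of $f\in R$ modulo $P$.
The local dual space at $P$ is
\[
D_P[I]:=\{D\in L[\partial]\mid (D\bullet f)(p)=0\text{ for all } f\in I\}.
\]

\begin{theorem}[{\cite[Theorem 3.10]{CHKL}}]
A subset $N\subseteq W_R$ is a set of Noetherian operators for $I$ if and only if $\{D(p)\mid D\in N\}$ spans $D_P[I]$ over $L$.
\end{theorem}

\begin{proof}
Let $g_j\in P\cap\KK[z_j]$ be the minimal polynomial of $p_j$.
Its roots in an algebraic closure $\overline\KK\supseteq L$ are simple.

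Suppose that $N$ is a set of Noetherian operators.
Then $D(p)\in D_P[I]$ for all $D\in N$.
As $R/I$ is finite dimensional, finitely many $N_1,\dots,N_m\in N$ already define an injective $\KK$-linear map $R/I\to(R/P)^m$.
It stays injective after tensoring with $\overline\KK$.
By Lemma~\ref{lem:grid}, $P\overline\KK[\bz]$ is the vanishing ideal of a finite set $F\ni p$, so \eqref{eq:test} holds over $\overline\KK$ for $J=I\overline\KK[\bz]$.
Since $J$ is the $\overline\KK$-span of $I$, we have $D_P[I]\subseteq D_p[J]$.
By Proposition~\ref{prop:points}, every element of $D_P[I]$ is a $\overline\KK$-linear combination of the $N_i(p)$.
All these operators have coefficients in $L$, so it is also an $L$-linear combination of them.

Conversely, suppose that the $D(p)$ span $D_P[I]$.
Then every $D\in N$ maps $I$ into $P$.
It remains to show that a polynomial $f\in R$ that is killed at $p$ by all of $D_P[I]$ lies in $I$.
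Choose $e\geq 1$ with $P^e\subseteq I$, and put $I_L:=IL[\bz]$.
By Taylor's formula, every $L$-linear form on $L[\bz]$ that vanishes on $I_L+\mm_p^{ne}$ is given by an element of $D_P[I]$.
Hence $f\in I_L+\mm_p^{ne}$.
The polynomial
\[
v:=\prod_{j=1}^n\Bigl(\frac{g_j}{z_j-p_j}\Bigr)^{e}\in L[\bz]
\]
satisfies $v(p)\ne0$, and it multiplies each $(z_j-p_j)^e$, and therefore all of $\mm_p^{ne}$, into $I_L$.
So $vf\in I_L$.
Write $v=\sum_s b_sv_s$, where the $b_s$ form a $\KK$-basis of $L$ and $v_s\in R$.
Since $I_L=\bigoplus_s b_sI$, every $v_sf$ lies in $I$.
Some $v_s$ is outside $P$ because $v(p)\neq0$, and as $I$ is $P$-primary we conclude that $f\in I$.
\end{proof}

\end{document}
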